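\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]
  {\renewcommand\theinnercustomcor{#1}\innercustomcor}{\endinnercustomcor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
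\newcommand{\Sing}[1]{{\rm Sing}(#1)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The metric Zariski conjecture for normal hypersurfaces in $\C^5$]
{The metric Zariski multiplicity conjecture for normal hypersurfaces in dimension 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampaio proved that ambient bi-Lipschitz homeomorphisms preserve the multiplicity of a hypersurface germ in $\C^n$ if the components of its tangent cone have singular loci of dimension at most two. This settles the metric Zariski conjecture for $n\leq4$. We prove the conjecture for all normal hypersurfaces in $\C^5$, with no condition on the tangent cone, and we only need a bi-Lipschitz homeomorphism between the hypersurfaces themselves. More generally, for $n\leq5$ it suffices that the singular locus of each component of the tangent cone meet the tangent cone of the singular locus in dimension at most two. The Euler characteristic of the Milnor fibre is then preserved as well. For ambient homeomorphisms and arbitrary $n$, we extend Sampaio's theorem to tangent cones whose singular strata are cylinders, of any dimension, over cones of dimension at most two.
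\end{abstract}

\maketitle

\section{Introduction}

Let $f,g\colon(\C^n,0)\to(\C,0)$ be reduced holomorphic germs. The \textbf{multiplicity} $m(V(f),0)$ is the degree of the initial form $in(f)$, and the \textbf{tangent cone} $C(V(f),0)$ is the zero set of $in(f)$. Zariski \cite{Za} asked whether the embedded topological type of $V(f)$ determines its multiplicity. A negative answer in $\C^4$ has been announced in \cite{OAI}. This paper concerns the Lipschitz form of the question.

\begin{conjecture}[Metric Zariski multiplicity conjecture]\label{conj}
If a bi-Lipschitz homeomorphism of $(\C^n,0)$ carries $V(f)$ onto $V(g)$, then $m(V(f),0)=m(V(g),0)$.
\end{conjecture}

Fernandes and Sampaio \cite{FS} reduced the conjecture to irreducible cones and proved it for $n=3$. Sampaio \cite[Theorem 4.1]{Sa26} proved it when each irreducible component of $C(V(f),0)$ has a singular locus of dimension $\leq2$, and hence for $n\leq4$. His argument uses the invariance of the degree of two-dimensional cones \cite{FFS}. That invariance fails for three-dimensional cones \cite{BFSV}, and such cones occur as singular loci as soon as $n=5$.

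Our main result allows these singular loci. It also dispenses with the ambient homeomorphism. All subsets of $\C^n$ carry the Euclidean (outer) distance.

\begin{customthm}{\ref*{thm:main}}
Let $n\leq5$, and let $\varphi\colon(V(f),0)\to(V(g),0)$ be a bi-Lipschitz homeomorphism. Assume that
\[
\dim\big(\Sing{M}\cap C(\Sing{V(f)},0)\big)\leq2
\]
for every irreducible component $M$ of $C(V(f),0)$. Then $m(V(f),0)=m(V(g),0)$, and the Milnor fibres of $f$ and $g$ at $0$ have the same Euler characteristic.
\end{customthm}

The hypothesis follows from that of \cite{Sa26}. It also holds whenever $\dim\Sing{V(f)}\leq2$, which for $n=5$ means that $V(f)$ is normal.

\begin{customcor}{\ref*{cor:normal}}
The multiplicity of a normal hypersurface germ in $\C^5$ is invariant under bi-Lipschitz homeomorphisms between hypersurface germs, ambient or not. In particular, Conjecture \ref{conj} holds for these germs. For isolated singularities in $\C^5$, the Milnor number is invariant too.
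\end{customcor}

Here the tangent cone may be reducible, non-reduced and arbitrarily singular. The outer Lipschitz geometry does not determine the embedded topology, even in $\C^3$ \cite{NP}, so the statements on Milnor fibres do not follow from topological invariance.

Our second result contains \cite[Theorem 4.1]{Sa26} for every $n$ and puts no bound on the dimension of the singular loci. Call an irreducible cone \textbf{elementary} if it is linearly isomorphic to $Z_0\times\C^j$, where $Z_0$ is a cone of dimension $\leq2$ and $j\geq0$.

\begin{customthm}{\ref*{thm:amb}}
Conjecture \ref{conj} holds, for any $n$, if each irreducible component $M$ of $C(V(f),0)$ has a Whitney stratification with connected algebraic strata in which $\Sing{M}$ is a union of strata whose closures are elementary cones.
\end{customthm}

The proofs compare a polynomial $L_Z$ that records the Euler characteristics of the generic linear sections of a cone $Z$. If two bi-Lipschitz homeomorphic hypersurface cones have different degrees, the polynomials of their singular strata must change in a definite direction (Lemma \ref{lem:num}). For elementary cones they do not change. For a three-dimensional component $Z$ of $\Sing M$, we prove an inequality in the opposite direction. The idea is that $V(f)$ is a smoothing of its tangent cone along $Z$. The critical values of this smoothing give a rational function on $Z$ whose modulus is preserved up to bounded factors, and whose degree cannot decrease when the multiplicity and the degree of $M$ increase (Proposition \ref{prop:mark}).

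We detect critical values by comparing the homology of small balls. A comparison of this kind is used by Fernandes, Medeiros and Sampaio \cite{FMS} for Brieskorn--Pham singularities.

We do not prove Conjecture \ref{conj} for all hypersurfaces in $\C^5$. Remark \ref{rem:left} describes the remaining case.

\section{Preliminaries}

\subsection{Notation and conventions}

Homology has rational coefficients unless stated otherwise. We write $a\asymp b$ if $a/b$ lies between two positive constants. A \emph{generic} point is one outside a suitable meagre set, so homeomorphisms respect genericity.

A \emph{cone} is an algebraic subset of $\C^n$ stable under scalar multiplication. A \textbf{conic function} is a finite sum $\alpha=\sum n_Z\one_Z$, where $n_Z\in\Z$ and the $Z$ are distinct irreducible cones, possibly $\{0\}$. This expression is unique. Such a function descends to $\PP^{n-1}$. Let $\chi_i(\alpha)$ be its integral, with respect to the Euler characteristic, over a generic linear subspace of $\PP^{n-1}$ of codimension $i$. Put
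\[
G_\alpha(u)=\sum_{i=0}^{n-1}\big(\chi_i(\alpha)-\chi_{i+1}(\alpha)\big)u^i,
\qquad
L_\alpha(u)=\alpha(0)+(u-1)G_\alpha(u).
\]
For $\alpha=\one_S$ we write $\chi_i(S)$, $G_S$ and $L_S$. Then
\[
L_\alpha(1)=\alpha(0),\qquad L_\alpha'(1)=G_\alpha(1)=\chi_0(\alpha).
\]
If $Z$ is an irreducible cone, $L_Z$ has degree $\dim Z$ and leading coefficient $\deg Z$.

The coefficient of $u^i$ in $G_\alpha$ is the integral of $\alpha$ over a generic affine subspace of $\C^n$ of codimension $i+1$, and the integral over $\C^n$ is $\alpha(0)$. Pulling $\alpha$ back to $\C^n\times\C$ therefore replaces $G_\alpha$ by $\alpha(0)+uG_\alpha$, and multiplies $L_\alpha$ by $u$.

\subsection{Nearby fibres}

Let $\overline U$ be an analytic set of pure dimension in an open subset of $\C^n$, and let $U$ be a smooth dense subset with analytic complement. Let $w$ be a meromorphic function on $\overline U$ with no zeros or poles on $U$. For $x\in\overline U\setminus U$ and $0<c\ll\varepsilon\ll1$, set
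\[
\psi_w(x)=\chi\big(U\cap B(x,\varepsilon)\cap\{w=c\}\big)-\chi\big(U\cap B(x,\varepsilon)\cap\{w=1/c\}\big).
\]
Set $\psi_w=0$ elsewhere. If $U=\{f\neq0\}$ and $w=f$, then $\psi_f(x)$ is the Euler characteristic of the Milnor fibre of $f$ at $x\in V(f)$. We put $\phi_f=\psi_f-\one_{V(f)}$. For reduced $f$, this function is supported on $\Sing{V(f)}$.

Let $\pi\colon\widetilde U\to\overline U$ be a projective resolution which is an isomorphism over $U$, such that $\widetilde U\setminus U$ is a simple normal crossing divisor. For a component $E$ of this divisor, let $N_E=\ord_Ew$, and let $E^\circ$ be $E$ minus the other components. A'Campo's formula \cite{AC} (see \cite{GLM} for meromorphic functions) reads
\begin{equation}\label{eq:AC}
\psi_w(x)=\sum_EN_E\,\chi\big(E^\circ\cap\pi^{-1}(x)\big).
\end{equation}
It is obtained by integrating the local contributions over $\pi^{-1}(x)$. These are $N_E$ on $E^\circ$ and $0$ where several components meet.

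\begin{lemma}\label{lem:degree}
Suppose that $\overline U$ and $\overline U\setminus U\ni0$ are cones, and that $w$ is rational and homogeneous of degree $A>0$. Then $L_{\psi_w}=A\,G_U$.
\end{lemma}
\begin{proof}
Take a resolution as above of the projective variety $\PP\overline U$, with boundary $D=\sum E$. Let $\eta$ be the pull-back of the hyperplane class, $\theta=\eta/(1+\eta)$ and $c=c(T(-\log D))$. Bertini's theorem and the logarithmic Gauss--Bonnet formula give $\chi_i(U)=\int c\,\theta^i$. They also show that the section of $E^\circ$ by $i$ generic hyperplanes has Euler characteristic $\int c\,E\,\theta^i$. Since $\sum N_EE$ has class $A\eta$, formula \eqref{eq:AC} gives $\chi_i(\psi_w)=A\int c\,\eta\,\theta^i$. As $\eta(1-\theta)=\theta$,
\[
\chi_i(\psi_w)-\chi_{i+1}(\psi_w)=A\,\chi_{i+1}(U).
\]
The total space of the pull-back of $\mathcal O(-1)$ resolves $\overline U$, and \eqref{eq:AC} applied to it gives $\psi_w(0)=A\chi_0(U)$. Substitute these values in the definition of $L_{\psi_w}$.
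\end{proof}

The next lemma expresses $\psi_w$ in terms of $|w|$. Suppose that $0\in\overline U\setminus U$. For $v\in\C^n\setminus\{0\}$, $b\in\Q$ and $0<t\ll\varepsilon\ll1$, put
\[
U(v,b)=\{z\in B(v,\varepsilon):\ tz\in U,\ |w(tz)|<t^b\}.
\]

\begin{lemma}\label{lem:levels}
There is a finite set $\mathcal A\subset\Q$ with the following properties. For $b\notin\mathcal A$, the inclusions obtained by changing $\varepsilon$, or by moving $b$ within a component of $\R\setminus\mathcal A$, are homology isomorphisms. For $a^-<a<a^+$ close to $a$, the function
\[
\beta_a(v)=\chi(U(v,a^-))-\chi(U(v,a^+)),
\]
extended by $0$ at the origin, is conic, and $\psi_w(0)=\sum_{a\in\mathcal A}a\,\chi_0(\beta_a)$.
\end{lemma}
\begin{proof}
Choose $\pi$ to factor through the blow-up of $0$, and let $\rho\colon\widetilde U\to\PP^{n-1}$ be the induced map. Let $m_E$ be the order of the maximal ideal along $E$, and let $\mathcal A=\{N_E/m_E:m_E>0\}$. The manifold
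\[
\{(y,v,t):\ v\neq0,\ \rho(y)=[v],\ \pi(y)=tv\}
\]
is a $\C^*$-bundle over $\widetilde U$. Its projection to the $(v,t)$-space is proper near $t=0$, and the divisor of $t$ on it is $\sum m_EE$.

Let $\Omega_b$ be the subanalytic subset defined by $y\in U$, $t>0$ and $|w|<t^b$, and let $\iota$ be its inclusion. By Hardt triviality in $t$ and proper base change, $H^*(U(v,b))$ is the hypercohomology of $R\iota_*\Q_{\Omega_b}$ on the fibre over $(v,0)$. In particular, it is independent of small $\varepsilon$.

Take a point of this fibre, lying on the components $E_1,\dots,E_k$. In suitable coordinates, $t=\prod y_i^{m_i}$ and $w$ is a unit times $\prod y_i^{N_i}$. Put $\nu_i=N_i-bm_i$. Some $\nu_i$ is nonzero, so we can absorb the modulus of the unit in the corresponding $|y_i|$. Then $\Omega_b$ is given locally by
\[
y_1\cdots y_k\neq0,\qquad \sum m_i\arg y_i=0,\qquad \sum\nu_i\log|y_i|<0 .
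\]
This set is empty near the point if all $\nu_i\leq0$. Otherwise the arguments define a homotopy equivalence from it to the subgroup $\{\sum m_i\arg y_i=0\}$ of $(S^1)^k$. This description is locally constant in $b\notin\mathcal A$, which proves the first assertion.

The subgroup has Euler characteristic $m_1$ if $k=1$, and $0$ if $k>1$. Hence
\[
\beta_a(v)=\sum_{m_E>0,\ N_E=am_E}m_E\,\chi\big(E^\circ\cap\rho^{-1}[v]\big).
\]
Integrate over $\PP^{n-1}$ and use \eqref{eq:AC}.
\end{proof}

\subsection{Bi-Lipschitz invariants}

We extend every bi-Lipschitz homeomorphism $\varphi$ between analytic germs, and also its inverse, to Lipschitz maps $\Phi$ and $\Phi'$ of $\C^n$. These extensions need not be injective. Put $\Phi_t(z)=\Phi(tz)/t$ and $\Phi_t'(z)=\Phi'(tz)/t$.

\begin{theorem}[Sampaio {\cite[Theorems 3.2 and 4.2]{Sa16}}]\label{thm:Sa}
Let $\varphi\colon(X,0)\to(Y,0)$ be a bi-Lipschitz homeomorphism of complex analytic germs.
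\begin{enumerate}[label=(\alph*)]
\item Along some sequence $t_j\to0^+$, the maps $\Phi_t$ and $\Phi'_t$ converge locally uniformly, and their limits restrict to mutually inverse bi-Lipschitz maps between $C(X,0)$ and $C(Y,0)$.
\item $\varphi(\Sing X)=\Sing Y$.
\end{enumerate}
\end{theorem}

We call the map $\Psi\colon C(X,0)\to C(Y,0)$ in (a) a \emph{tangent map}. Whenever we use one, $t$ is a term of its sequence. By (b), bi-Lipschitz homeomorphisms preserve irreducible components, since these are the closures of the connected components of the regular part.

\begin{lemma}\label{lem:conic}
Let $\Psi\colon C\to C'$ be a bi-Lipschitz homeomorphism of cones fixing $0$. Let $\alpha=\sum n_Z\one_Z$, with all $n_Z\ne0$, and $\alpha'$ be conic functions supported on $C$ and $C'$, with $\alpha'\circ\Psi=\alpha$ off the origin. Then each $\Psi(Z)$ is an irreducible cone, $\alpha'=\sum n_Z\one_{\Psi(Z)}$ off the origin, and $\chi_0(\alpha')=\chi_0(\alpha)$.
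\end{lemma}
\begin{proof}
Ignore the values at $0$. The map $\Psi$ matches the irreducible components of the closures of the supports, and the generic values on them. Subtracting the corresponding multiples of their characteristic functions, we obtain the first two claims by induction on the dimension.

For the last claim, run the same induction with $\one_Z$ replaced by the stalkwise Euler characteristic of the intersection complex of $Z$, normalized to be generically $1$. This function is a topological invariant \cite{GM}. It remains to show that $Z\setminus\{0\}$ determines the Euler characteristic of $IH^*(\PP Z)$. The Gysin sequence and the hard Lefschetz theorem \cite{BBD} give
\[
\dim IH^i(Z\setminus\{0\})=\dim IH^i(\PP Z)-\dim IH^{i-2}(\PP Z)\qquad(i\leq\dim\PP Z).
\]
With Poincar\'e duality, these equalities determine all the numbers $\dim IH^i(\PP Z)$.
\end{proof}

For $\alpha$ the characteristic function of a hypersurface, the last claim is attributed in \cite{Sa26} to Fernandes, Jelonek and Sampaio. The next proof extends the torsion argument of \cite{FFS}.

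\begin{lemma}\label{lem:elem}
Let $\Psi\colon Z\to Z'$ be a bi-Lipschitz homeomorphism of irreducible cones fixing $0$. If $Z$ is elementary, then $L_{Z'}=L_Z$.
\end{lemma}
\begin{proof}
If $Z$ is linear, so is $Z'$, by Theorem \ref{thm:Sa}(b). Otherwise $Z=Z_0\times\C^j$ with $\dim Z_0=2$. Then $K=Z\setminus\{0\}$ has the homotopy type of the $2j$-fold suspension of a connected space. So $H^i(K;\Z)=0$ for $0<i\leq2j$, and $H^{2j+1}(K;\Z)$ is free.

Let $Z''$ be any irreducible cone with $Z''\setminus\{0\}$ homeomorphic to $K$. Put $B=\PP Z''$, and let $\eta$ be the hyperplane class. The integral Gysin sequence shows that $H^{2j}(B)$ is generated by $\eta^j$ and that $H^{2j-1}(B)=0$. Thus $H^{2j+1}(B)$ embeds in $H^{2j+1}(K)$ and is free. Since $H^{2j+2}(B)=\Z$, there is an exact sequence
\[
0\to\Z/(\deg Z'')\to H^{2j+2}(K;\Z)\to H^{2j+1}(B;\Z).
\]
Hence $K$ determines $\deg Z''$, and $\deg Z''=\deg Z$.

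This applies to $Z'$. By Theorem \ref{thm:Sa}(a), it also applies to the tangent cone of $Z'$ at any point of $\Psi(\{0\}\times\C^j)$. At such a point the multiplicity of $Z'$ equals its degree, so the point is a vertex of $Z'$. The vertices form a linear space, whose dimension is thus at least $j$. Consequently, each of $L_Z$ and $L_{Z'}$ is $u^j$ times a quadratic polynomial with leading coefficient $\deg Z$. Both take the value $1$ at $u=1$, and their derivatives there agree by Lemma \ref{lem:conic}.
\end{proof}

\begin{lemma}\label{lem:psi}
Let $(U,w)$ and $(U',w')$ be as in Lemma \ref{lem:levels}. Let $\varphi\colon(\overline U,0)\to(\overline{U'},0)$ be a bi-Lipschitz homeomorphism with $\varphi(U)=U'$ and $|w'\circ\varphi|\asymp|w|$. Then $\psi_w(0)=\psi_{w'}(0)$.
\end{lemma}
\begin{proof}
Let $\Psi$ be a tangent map, let $v\in C(\overline U,0)\setminus\{0\}$, and let $b\notin\mathcal A\cup\mathcal A'$. After multiplying $\varepsilon$ by a constant and slightly decreasing $b$ in the target, $\Phi_t$ maps $U(v,b)$ into $U'(\Psi(v),b)$. The same holds for $\Phi'_t$ in the other direction. The composites are inclusions, hence homology isomorphisms. So the two sets have the same Betti numbers, and $\beta'_a\circ\Psi=\beta_a$. These functions vanish off the tangent cones. Apply Lemmas \ref{lem:levels} and \ref{lem:conic}.
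\end{proof}

\section{Rescalings and Milnor fibres}\label{sec:resc}

Let $\varphi\colon(X,0)\to(Y,0)$ be a bi-Lipschitz homeomorphism, where $X=V(f)$ and $Y=V(g)$ are hypersurfaces in $\C^n$ with reduced equations and multiplicities $m$ and $m'$. Write $\|f\|_{x,r}=\sup_{B(x,r)}|f|$. Since $D^mf(0)\neq0$, Taylor's formula gives, for small $x\in X$ and $r>0$,
\begin{equation}\label{eq:taylor}
\|f\|_{x,r}\asymp\max_{1\leq k\leq m}\|D^kf(x)\|\,r^k .
\end{equation}

Let $x_j\in X$ and $r_j>0$ tend to $0$. After passing to a subsequence, the functions
\[
p_j(z)=\frac{f(x_j+r_jz)}{\|f\|_{x_j,r_j}},\qquad
q_j(z)=\frac{g(\varphi(x_j)+r_jz)}{\|g\|_{\varphi(x_j),r_j}}
\]
converge locally uniformly to nonzero polynomials $p$ and $q$, of degrees at most $m$ and $m'$. We call $(p,q)$ a \textbf{rescaling}. It is \textbf{small} if $r_j/|x_j|\to0$, and \textbf{homogeneous} if $p$ and $q$ are homogeneous. Taking $x_j=0$ gives $(in(f),in(g))$, up to constants. In that case part (a) below is the invariance of relative multiplicities \cite{FS}.

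\begin{lemma}\label{lem:resc}
Let $(p,q)$ be a rescaling.
\begin{enumerate}[label=(\alph*)]
\item There is a bi-Lipschitz homeomorphism $\Psi\colon V(p)\to V(q)$ fixing $0$, and the irreducible factors of $p$ and $q$ that correspond under $\Psi$ have equal exponents.
\item If the rescaling is small, then $p$ is invariant under translation along some line.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By the Arzel\`a--Ascoli theorem, we may assume that the maps
\[
\varphi_j(z)=\big(\Phi(x_j+r_jz)-\varphi(x_j)\big)/r_j
\]
converge, and likewise for $\Phi'$. By Hurwitz's theorem, the limits restrict to inverse maps between $V(p)$ and $V(q)$.

Let $x$ be a smooth point of the set $V(p)$, and let $k$ and $k'$ be the exponents of the factors vanishing at $x$ and $\Psi(x)$. Near these points, generic linear projections $\pi$ and $\pi'$ to $\C^{n-1}$ present $V(p_j)$ and $V(q_j)$ as branched coverings of degrees $k$ and $k'$. Choose the first neighbourhood so small that $\varphi_j$ maps it into the second. On it, $\pi'\circ\varphi_j|_{V(p_j)}$ is uniformly close to $h\circ\pi$, where $h$ is the local homeomorphism induced by $\Psi$.

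Let $D$ be an irreducible component of this piece of $V(p_j)$. Over points near $\pi'(\Psi(x))$, the topological degree of $\pi'\circ\varphi_j|_D$ is then, up to sign, the number of sheets of $D$. On the connected manifold $D\setminus\Sing{V(p_j)}$, the map $\varphi_j$ either preserves or reverses orientation everywhere. So this number of sheets equals the number of points of a generic fibre of $\pi'$ lying in $\varphi_j(D)$. Summing over $D$ gives $k\leq k'$, and symmetry gives equality.

(b) We may assume that $x_j/|x_j|\to v$. Let $T$ be the Taylor polynomial of degree $m$ of $z\mapsto f(x+rz)$. Apply curve selection to the subanalytic set of tuples $(x,r,r/|x|,x/|x|,T/\|T\|)$. We obtain a real analytic arc $x(s)=\lambda s^av+\cdots$, $r=s^b$, with $b>a$ and $\lambda>0$, such that
\[
H(s,z):=f(x(s)+s^bz)=s^N\big(c\,p(z)+O(s)\big),\qquad c\neq0 .
\]
Now $\partial_sH=s^{-b}D_zH\cdot(x'(s)+bs^{b-1}z)$. The left side is $O(s^{N-1})$, while the right side is $s^{N-1+a-b}(ca\lambda\,\partial_vp+O(s))$. Hence $\partial_vp=0$.
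\end{proof}

We say that $\varphi$ is \textbf{balanced} if $\deg p=\deg q$ for every small homogeneous rescaling. Put $f_t(z)=t^{-m}f(tz)$ and $g_t(z)=t^{-m'}g(tz)$, and define
\[
N(v,\varepsilon,c)=\{z\in B(v,\varepsilon):|f_t(z)|<c\}.
\]
Define $N'$ in the same way with $g_t$.

\begin{lemma}\label{lem:transfer}
Suppose that $\varphi$ is balanced, and let $\Psi$ be a tangent map.
\begin{enumerate}[label=(\alph*)]
\item $\|g\|_{\varphi(x),r}\asymp|x|^{m'-m}\|f\|_{x,r}$ for small $x\in X$ and $0<r\leq|x|$.
\item If $m=m'$, then $|\nabla g|\circ\varphi\asymp|\nabla f|$ on $X$, and $|g\circ\Phi|\leq K|f|$ near $0$, for some constant $K$.
\item For $v$ in a compact subset of $C(X,0)\setminus\{0\}$, there is a constant $K$, independent of $v$, such that, for $0<t\ll\varepsilon\ll1$ and all $c>0$, we have maps
\[
N(v,\varepsilon,c)\xrightarrow{\ \Phi_t\ }N'(\Psi(v),K\varepsilon,Kc)\xrightarrow{\ \Phi'_t\ }N(v,K^2\varepsilon,K^2c).
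\]
The straight-line homotopy joins their composite to the inclusion within the last set.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The estimate holds for $r=|x|$. By \eqref{eq:taylor}, the logarithms of the two norms are, up to bounded errors, piecewise affine functions of $\log r$. Their slopes are bounded integers, and they have boundedly many break points.

If (a) fails, there are therefore points $x_j\to0$, and intervals $I_j\subset(-\infty,\log|x_j|]$ with lengths tending to infinity, on which the two functions are affine with slopes $k\neq k'$. Let $\log r_j$ be the midpoint of $I_j$. In the resulting small rescaling only one Taylor term survives on each side. So $p$ and $q$ are homogeneous of degrees $k$ and $k'$, a contradiction.

For the other parts, let $z$ be close to $0$, let $x\in X$ be a nearest point, and let $r=|z-x|$. Then
\begin{equation}\label{eq:hur}
|f(z)|\asymp\|f\|_{x,r}.
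\end{equation}
Otherwise a rescaling $p$ would vanish at the centre of a ball on which the $p_j$ have no zeros, contrary to Hurwitz's theorem. Also, by \eqref{eq:taylor}, multiplying $r$ by a constant changes the norms by bounded factors.

(b) If $m=m'$, the estimate in (a) holds for all small $r$, since both norms are $\asymp r^m$ when $r\geq|x|$. Letting $r\to0$ compares the gradients. The second claim follows from \eqref{eq:hur} and $|\Phi(z)-\varphi(x)|=O(r)$.

(c) Let $z\in B(tv,t\varepsilon)$, so that $|x|\asymp t$ and $r\leq2t\varepsilon$. By (a) and \eqref{eq:hur}, $|g(\Phi(z))|=O(t^{m'-m}|f(z)|)$. The segment from $z$ to $\Phi'\Phi(z)$ lies within $O(r)$ of $x$, so $|f|=O(|f(z)|)$ on it. The same estimates hold with $X$ and $Y$ exchanged. Finally, $\Phi_t(v)\to\Psi(v)$ and $\Phi'_t(\Psi(v))\to v$.
\end{proof}

\begin{proposition}\label{prop:milnor}
If $\varphi$ is balanced and $m=m'$, then $\psi_f(0)=\psi_g(0)$.
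\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:levels} to $U=\{f\neq0\}$ and $w=f$, and likewise to $g$. By excision of $X$, the pair $(U(v,a^-),U(v,a^+))$ has the homology of
\[
\big(N(v,\varepsilon,t^{a^--m}),\,N(v,\varepsilon,t^{a^+-m})\big).
\]
Lemma \ref{lem:transfer}(c) applies to these pairs, and a small decrease of $a^\pm$ absorbs the factors $K$. As in Lemma \ref{lem:psi}, we get $\beta'_a\circ\Psi=\beta_a$ on $C(X,0)\setminus\{0\}$.

Off the tangent cones, both functions equal $1$ if $a=m$, and $0$ otherwise. Apply Lemma \ref{lem:conic} to their restrictions to the tangent cones, and to the characteristic functions of these cones. This gives $\chi_0(\beta_a)=\chi_0(\beta'_a)$ for all $a$, and Lemma \ref{lem:levels} concludes the proof.
\end{proof}

\section{Homogeneous hypersurfaces}

Let $P$ be a reduced homogeneous polynomial of degree $d$ on $\C^n$, and write $G_P=G_{\C^n\setminus V(P)}$. The coefficient of $u^{n-1-i}$ in $G_P$ is the Euler characteristic of the complement of $V(P)$ in a generic affine $i$-plane. By \cite[Theorem 1]{DP}, for $i\geq1$ this is $(-1)^i$ times the degree of the gradient map of a generic linear section of $P$. Thus
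\begin{equation}\label{eq:signs}
G_P(u)=\sum_{i=0}^{n-1}(-1)^i\mu_i\,u^{n-1-i},\qquad \mu_0=1,\quad\mu_i\geq0 .
\end{equation}
Lemma \ref{lem:degree} gives $L_{\psi_P}=d\,G_P$, and $L_{V(P)}=u^n-(u-1)G_P$. Hence
\begin{equation}\label{eq:plucker}
(u-1+d)\,G_P(u)=u^n+L_{\phi_P}(u).
\end{equation}
At $u=1-d$, this is a form of Massey's Pl\"ucker formula for L\^e numbers \cite{Ma}. It takes the place of the Parusi\'nski--Pragacz formula used in \cite{Sa26}.

\begin{lemma}\label{lem:num}
Let $P$ and $Q$ be reduced and homogeneous, of degrees $2\leq d<e$, with $\chi(\PP V(P))=\chi(\PP V(Q))$. Suppose that each is invariant under translation by some linear space of dimension $j\geq0$. Then $\Delta=L_{\phi_Q}-L_{\phi_P}$ satisfies
\[
(-1)^{n-1}\big(\Delta(1-e)-(1-e)^j\Delta(1)\big)>0 .
\]
In particular, $\Delta$ is not a constant multiple of $u^j$.
\end{lemma}
\begin{proof}
We have $G_P(1)=G_Q(1)$. So \eqref{eq:plucker} gives
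\[
\Delta(1)=(e-d)G_P(1),\qquad\Delta(1-e)=(e-d)G_P(1-e).
\]
Now $u^j$ divides $G_P$, and $j<n-1$ because $P$ is reduced of degree $\geq2$. Since $e-1\geq2$, \eqref{eq:signs} gives
\[
(-1)^{n-1}G_P(1-e)=\sum_{i\leq n-1-j}\mu_i(e-1)^{n-1-i}>(e-1)^j\sum_i\mu_i\geq(e-1)^j|G_P(1)|.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:four}
Let $P$ and $Q$ be irreducible homogeneous polynomials on $\C^n$, and let $\Psi\colon V(P)\to V(Q)$ be a bi-Lipschitz homeomorphism fixing $0$. If $P$ is a polynomial in at most four linear forms, then $\deg P=\deg Q$.
\end{proposition}
\begin{proof}
We use induction on $d+e$, where $d=\deg P$ and $e=\deg Q$. By Theorem \ref{thm:Sa}(b), we may assume that $d,e\geq2$. Let $W$ be the set of points where $P$ has order $d$. It is the linear space of translations preserving $P$, and $\dim W\geq n-4$. Define $W'$ for $Q$ in the same way, and put $T=W\cap\Psi^{-1}(W')$.

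Let $x\in V(P)\setminus T$. Every homogeneous rescaling $(p,q)$ of the germ of $\Psi$ at $x$ has $\deg p+\deg q<d+e$, and the factors of $p$ are $W$-invariant. By Lemma \ref{lem:resc}(a) and induction, $\deg p=\deg q$. So this germ is balanced and preserves the multiplicity. Proposition \ref{prop:milnor} gives $\phi_Q(\Psi(x))=\phi_P(x)$. Since $\phi_P$ and $\phi_Q$ are constant on $W$ and $W'$, there is an integer $\kappa$ with
\[
\phi_Q\circ\Psi=\phi_P+\kappa\one_T .
\]

Suppose that $d\neq e$. If $d<e$, the preservation of multiplicity off $T$ forces $\Psi(T)=W'$, and we put $\alpha=\phi_P$ and $\alpha'=\phi_Q-\kappa\one_{W'}$. If $d>e$, it forces $T=W$, and we put $\alpha=\phi_P+\kappa\one_W$ and $\alpha'=\phi_Q$. In both cases $\alpha'\circ\Psi=\alpha$.

The function $\alpha$ is $W$-invariant, and its support has dimension at most $n-2\leq\dim W+2$. So it is a combination of characteristic functions of elementary cones. Lemmas \ref{lem:conic} and \ref{lem:elem} give $L_{\alpha'}=L_\alpha$. Thus $L_{\phi_Q}-L_{\phi_P}=\kappa u^j$, where $j=\min(\dim W,\dim W')$. Since $\chi(\PP V(P))=\chi(\PP V(Q))$ by Lemma \ref{lem:conic}, this contradicts Lemma \ref{lem:num}.
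\end{proof}

\begin{corollary}\label{cor:five}
Let $n\leq5$.
\begin{enumerate}[label=(\alph*)]
\item Every bi-Lipschitz homeomorphism between hypersurface germs in $\C^n$ is balanced.
\item Let $P$ and $Q$ be reduced and homogeneous, and let $\Psi\colon V(P)\to V(Q)$ be a bi-Lipschitz homeomorphism fixing $0$. At every point $x\neq0$, the map $\Psi$ preserves the multiplicity, and $\phi_Q(\Psi(x))=\phi_P(x)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In a small homogeneous rescaling, $p$ depends on at most four linear forms, by Lemma \ref{lem:resc}(b). So does the initial form of $P$ at $x\neq0$, by Euler's identity. Apply Lemma \ref{lem:resc}(a) and Proposition \ref{prop:four} to their factors, and then Proposition \ref{prop:milnor}.
\end{proof}

\section{Three-dimensional singular loci of the tangent cone}\label{sec:three}

We keep the notation of Section \ref{sec:resc}, with $n=5$ and $m\leq m'$. Let $\Psi\colon C\to C'$ be a tangent map, where $C=C(X,0)$ and $C'=C(Y,0)$. Fix an irreducible component $M=V(P)$ of $C$, put $\Psi(M)=V(Q)$ with $P$ and $Q$ irreducible, and assume that
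\[
d:=\deg P\leq e:=\deg Q .
\]
Let $Z$ be a three-dimensional irreducible component of $\Sing M$ which is not contained in $C(\Sing X,0)$. By Theorem \ref{thm:Sa}, $Z'=\Psi(Z)$ has the corresponding properties for $Y$. In this section, the constants in $\asymp$ are uniform on compact subsets of $C\setminus\{0\}$.

\begin{proposition}\label{prop:mark}
There are nonzero homogeneous rational functions $w$ on $Z$ and $w'$ on $Z'$, of degrees $0<A\leq A'$, such that $|w'\circ\Psi|\asymp|w|$ at generic points of $Z$.
\end{proposition}

We first fix the local setting. Near a generic point $z\in Z$, the set $C$ is an equisingular family of plane curves along $Z$. We call its local irreducible components \emph{branches}. They are matched by $\Psi$ with the branches of $C'$ at $\Psi(z)$. A nonzero algebraic, possibly multivalued, function $h$ on a branch satisfies
\[
|h(y)|\sim h_0\,\dist(y,Z)^q\qquad(y\to z).
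\]
We call $q\in\Q$ its \emph{order}. If $|h'\circ\Psi|\asymp|h|$, then $h$ and $h'$ have the same order, and $h_0'\asymp h_0$.

Choose generic linear coordinates. Let $S$ be either a component of $C$ or $Z$, and let $r\in\{1,2\}$ be its codimension in $\C^5$. The \emph{slice} at $z\in S$ is the affine $r$-plane through $z$ parallel to the last $r$ axes. For generic $z$, consider the critical points of $f_t$ on the slice which tend to $z$ as $t\to0$. When they are finite in number, we list their critical values, repeated according to Milnor numbers, as
\begin{equation}\label{eq:crit}
c_i(z)\,t^{\kappa_i}+\text{higher powers of }t,\qquad c_i(z)\neq0,\quad\kappa_i\in\Q_{>0}.
\end{equation}

These values are not identically zero. Indeed, $S\not\subset C(\Sing X,0)$, so by Sard's theorem the generic slices of $X$ are smooth in the directions near $z$. The $c_i$ are algebraic functions on $S$: they are the initial coefficients of $f$ along exceptional divisors in the normalized blow-up, at $0$, of the corresponding components of the critical locus of the slices. Since $f_{t/s}(sz)=s^mf_t(z)$, the function $c_i$ is homogeneous of degree $m+\kappa_i$.

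For $r=1$ the critical points are always finite in number: there are $k-1$ of them on a component of exponent $k$ in $in(f)$. We call the resulting functions $c_i$ on the components of $C$ the \emph{critical coefficients of $C$}. We say that $Z$ is \textbf{positive} if they all have positive order on every branch along $Z$.

\begin{lemma}\label{lem:exist}
If $Z$ is positive, the list \eqref{eq:crit} for $S=Z$ is finite and nonempty.
\end{lemma}
\begin{proof}
Let $(s_1,s_2)$ be the coordinates on the slice, centred at $z$, and let $\nu$ be the order of $f_0=in(f)$ on it. The $s_2$-axis is not tangent to $\{f_0=0\}$. So $\partial f_t/\partial s_2=0$ has $\nu-1$ small roots $s_2=\sigma_l(s_1,t)$. Near a small circle $|s_1|=\varepsilon$, they are Puiseux series in $t$ with coefficients holomorphic on a finite cover.

Let $q_l$ be the order in $s_1$ of the first nonzero coefficient of the $t$-expansion of $f_t(s_1,\sigma_l)$. The derivative of $f_t(s_1,\sigma_l)$ in $s_1$ is $\partial f_t/\partial s_1$. By the argument principle, the number of critical points with $|s_1|<\varepsilon$ is therefore $\sum_l(q_l-1)$, provided that all $q_l\neq0$.

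Let $\nu_0\geq2$ be the multiplicity of the reduced curve $\{f_0=0\}$. Exactly $\nu-\nu_0$ roots tend to this curve, and they have $q_l>0$ because $Z$ is positive. The other $\nu_0-1\geq1$ roots have $q_l\geq\nu$. Hence $\sum_l(q_l-1)\geq\nu-(\nu-1)=1$. This number is independent of $\varepsilon$, so the critical points tend to $z$.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $S$ be a component of $C$, or let $S=Z$ be positive. For generic $z\in S$, the lists \eqref{eq:crit} for $f$ at $z$ and for $g$ at $\Psi(z)$ can be numbered so that $\kappa'_i=\kappa_i$ and $|c'_i(\Psi(z))|\asymp|c_i(z)|$.
\end{lemma}
\begin{proof}
The case $r=1$ implies that $Z'$ is positive if $Z$ is. So the hypotheses are symmetric in both cases.

Fix positive rational numbers $\kappa$ and $\gamma_0<\gamma$, and put
\[
H(\gamma_0,\gamma)=H_r\big(N(z,\varepsilon,\gamma t^\kappa),\,N(z,\varepsilon,\gamma_0t^\kappa)\big),\qquad0<t\ll\varepsilon\ll1 .
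\]
Take a Whitney stratification of $\C^5\times\R_{\geq0}$ compatible with $S\times\{0\}$ and with the subanalytic sets defining this pair. At generic $z$, the slice times the $t$-axis is a normal slice to $S\times\{0\}$. By local triviality, $H(\gamma_0,\gamma)$ can be computed in the slice, and so can the maps between such groups. Only countably many choices occur, so one genericity condition suffices.

In the slice we use a disc if $r=1$. If $r=2$, we use a bidisc whose boundary meets $C$ only in $|s_1|=\varepsilon$. We claim that the fibres of $f_t$ over $\gamma_0t^\kappa\leq|f_t|\leq\gamma t^\kappa$ are transverse to the boundary. For $r=1$ they miss it. For $r=2$, transversality can fail only where $\partial f_t/\partial s_2=0$. At these boundary points, $f_t$ either has a nonzero limit or is asymptotic to $c\,t^{\kappa_0}$, with $c$ a critical coefficient of $C$. By positivity, $|c|<\gamma_0$ when $\varepsilon$ is small. So these values lie outside the annulus, which proves the claim.

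Thus the larger set of the pair is obtained from the smaller one, up to homotopy, by attaching one $r$-cell for each critical value in the annulus. Take $\gamma_0$ sufficiently small, and take all thresholds different from the moduli of the coefficients. Then $H(\gamma_0,\gamma)$ has dimension
\[
n(\kappa,\gamma)=\#\{i:\ \kappa_i=\kappa,\ |c_i(z)|<\gamma\},
\]
and the map $H(\gamma_0,\gamma)\to H(K^2\gamma_0,K^2\gamma)$ is injective. Here $K\in\Q$ is the constant of Lemma \ref{lem:transfer}(c), which applies by Corollary \ref{cor:five}(a). By that lemma, the map factors through the group $H'(K\gamma_0,K\gamma)$ of $g$ at $\Psi(z)$. Hence $n(\kappa,\gamma)\leq n'(\kappa,K\gamma)$, and symmetrically. Order the coefficients with each exponent $\kappa$ by modulus.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mark}]
Each construction below produces finitely many nonzero algebraic functions on $Z$, permuted by conjugation up to roots of unity. A power of their product is then rational. We always make the same construction, with the same powers, on $Z'$.

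\medskip
\noindent\textit{Step 1: $Z$ is positive.} Take the product of the coefficients \eqref{eq:crit} for $S=Z$. It is nonempty by Lemma \ref{lem:exist}, and its modulus is preserved by Lemma \ref{lem:crit}. Its degree is $\sum(m+\kappa_i)$ on $Z$, and $\sum(m'+\kappa_i)$ on $Z'$. This proves the proposition in this case.

\medskip
\noindent\textit{Step 2: reduction to functions on a branch.} Call an algebraic function $h$ on a branch \emph{admissible} if there is an algebraic function $h'$ on the corresponding branch such that $|h'\circ\Psi|\asymp|h|$ near $z$, and $h$, $h'$ are homogeneous with $0<\deg h\leq\deg h'$. As always, the constants must be uniform in $z$. By Lemma \ref{lem:crit}, the product of the critical coefficients of $C$ with a given exponent $\kappa$ and a given order on a branch is admissible, if it is nonempty. Indeed, near $z$, sorting them by modulus sorts them by order.

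Suppose that $Z$ is not positive. Then some branch $b$ carries an admissible function $h_1$ of order $q_1\leq0$. In Steps 3--5 we construct an admissible function $h_2$ on $b$ of order $q_2\geq0$. If neither order is zero, $h_1^{q_2}h_2^{-q_1}$ is admissible of order $0$. So in every case there is an admissible function of order $0$. Its limit on $Z$ is a nonzero algebraic function of the same degree, with preserved modulus. Taking the product over all such branches, and over the finitely many choices made, proves the proposition.

We will use the estimates
\begin{equation}\label{eq:PQ}
|Q\circ\Psi|\asymp|P|\ \text{ on }C,\qquad|\nabla Q|\circ\Psi\asymp|\nabla P|\ \text{ on }M .
\end{equation}
They follow from Corollary \ref{cor:five} and Lemma \ref{lem:transfer}(b), applied to $\Psi|_M$ and its inverse at nonzero points, with Lipschitz extensions that agree with $\Psi^{\pm1}$ on $C$ and $C'$.

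\medskip
\noindent\textit{Step 3: $b\not\subset M$.} Take $h_2=P|_b$. It has positive order, and it is admissible by \eqref{eq:PQ}, since $d\leq e$.

\medskip
\noindent\textit{Step 4: $M$ is the only component of $C$ containing $Z$.} Let $k$ be the exponent of $P$ in $in(f)$. Then $k\geq2$, because $b$ carries a critical coefficient. Let $\nu_0$ be the multiplicity of $M$ at $z$. On the two-dimensional slice at $z$, Weierstrass preparation in $s_2$ and expansion in the approximate $k$-th root \cite{AM} give
\[
f_t=u_t\Big(R_t^k+\sum_{i=2}^ka_i\,R_t^{k-i}\Big).
\]
Here $u_t$ is a unit, $R_t$ is monic of degree $\nu_0$ in $s_2$, and $R_0$ is a reduced equation of the slice of $M$. The $a_i$ are polynomials in $s_2$ of degree $<\nu_0$, with coefficients holomorphic in $(s_1,t)$ that vanish at $t=0$. They are not all zero, since $f$ is reduced.

Put $\sigma=\min_i\ord_t(a_i)/i$ and $\bar a_i=(t^{-i\sigma}a_i)|_{t=0}$. Because of the degree bound, the $\bar a_i$ do not all vanish identically on $\{R_0=0\}$. On the one-dimensional slice at a general point $y$ of this curve, $R_t$ is a local coordinate. With $R_t=t^\sigma T$, we have
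\[
t^{-k\sigma}f_t\longrightarrow u_0(y)\Big(T^k+\sum_{i=2}^k\bar a_i(y)\,T^{k-i}\Big).
\]
So all the exponents $\kappa_i$ on $M$ are at least $k\sigma$. The critical coefficients with exponent $k\sigma$ are the nonzero critical values of this polynomial, and they remain bounded as $y\to z$.

On some branch the polynomial is not a multiple of $T^k$. Having no term in $T^{k-1}$, it then has a nonzero critical value. So $k\sigma$ occurs among the exponents. As $M$ is irreducible, the list of exponents is the same on all branches. Hence $b$ carries a critical coefficient of order $\geq0$, and this provides $h_2$.

\medskip
\noindent\textit{Step 5: $b\subset M$, and another component of $C$ contains $Z$.} Now the reduced hypersurface $C$ has multiplicity at least $3$ along $Z$. We construct algebraic vector-valued functions $\xi(y)$ on $b$, homogeneous of degree $1$ and tending to $0$ as $y\to z$, such that the product of the numbers $\dist(\xi(y),T_yM)$ is nonzero and preserved up to bounded factors. Since
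\[
|dP_y(\xi(y))|=|\nabla P(y)|\,\dist(\xi(y),T_yM),
\]
the product $h_2$ of the functions $dP_y(\xi(y))$ is then admissible, by \eqref{eq:PQ}, and has positive order.

Each branch has a tangent line in the Hermitian plane $\C^5/T_zZ$. Let $\ell_1$ be that of $b=b_1$, and write $\delta(y)=\dist(y,Z)$. If the branches $b_i$ and $b_j$ have distinct tangent lines, the sine of the angle between these lines is
\[
\theta_{ij}=\lim_{y\to z,\ y\in b_i}\dist(y,b_j)/\delta(y).
\]
So $\Psi$ preserves it up to a bounded factor.

Next, let a branch be tangent to a line of multiplicity $k$ in the tangent cone of the reduced plane section of $C$. Near a point $y$ of this branch, in a ball of radius a small multiple of $\delta(y)$, the set $C$ consists of $k$ disjoint, almost parallel sheets. Let $\rho_2(y),\dots,\rho_k(y)$ be the distances from $y$ to the other sheets. They are $o(\delta(y))$. The map $\Psi$ matches the sheets, so it preserves $k$, and it preserves these distances up to bounded factors. Let $y^{(2)},\dots,y^{(k)}$ be the points where the line through $y$ parallel to the last axis meets the other sheets.

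We define $\xi$ for $y$ in the slice at $z$, and let $z$ vary. There are three cases.

\begin{enumerate}[label=(\roman*)]
\item \emph{$\ell_1$ is a multiple line.} Take the vectors $\xi=y^{(i)}-y$. Then $\dist(\xi,T_yM)\sim\rho_i(y)$.

\item \emph{$\ell_1$ is simple, and there are two other tangent lines $\ell_2$ and $\ell_3$.} Identify the slice with $\C^5/T_zZ$, and write $y-z=\xi+\xi'$ with $\xi\in\ell_2$ and $\xi'\in\ell_3$. Then
\[
\dist(\xi,T_yM)\sim\delta(y)\,\theta_{12}\theta_{13}/\theta_{23}.
\]

\item \emph{$\ell_1$ is simple, and there is exactly one other tangent line $\ell_2$.} Then $\ell_2$ is multiple. For $x$ in a branch $b_2$ tangent to $\ell_2$, the vectors $x^{(i)}-x$ lie on the last axis. Let $\zeta(x)$ be their geometric mean. The geometric mean of the $\rho_i(x)$ is asymptotic to $\gamma\,\delta(x)^\lambda$, where $\lambda>1$ is preserved and $\gamma$ is preserved up to a bounded factor. Given $y$, choose $x\in b_2$ in the same slice with $\zeta(x)\equiv y-z$ modulo $\ell_2$, and put $\xi=x-z$. Then $\gamma\,\delta(x)^\lambda\sim\theta_{12}\,\delta(y)$, so
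\[
\dist(\xi,T_yM)\sim\theta_{12}\big(\theta_{12}\,\delta(y)/\gamma\big)^{1/\lambda}.
\]
\end{enumerate}
In each case the construction is algebraic and commutes with scalar multiplication, and the resulting distances are preserved as required.
\end{proof}

\begin{corollary}\label{cor:ineq}
$L_{Z'}(u)\geq L_Z(u)$ for every real $u\leq-2$.
\end{corollary}
\begin{proof}
Let $w$ and $w'$ be given by Proposition \ref{prop:mark}. Let $U$ be the set of regular points of $Z\setminus\{0\}$ at which $w$ is regular and nonzero, and define $U'$ likewise. These are the regular points near which $\log|w|$, respectively $\log|w'|$, is bounded. So $\Psi(U)=U'$, and by continuity $|w'\circ\Psi|\asymp|w|$ on all of $U$.

Lemma \ref{lem:psi} gives $\psi_{w'}\circ\Psi=\psi_w$ off the origin. These functions are supported on $Z\setminus U$ and $Z'\setminus U'$, which have dimension $\leq2$. By Lemmas \ref{lem:conic} and \ref{lem:elem},
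\[
G_{\psi_{w'}}=G_{\psi_w},\qquad L_{Z'\setminus U'}=L_{Z\setminus U},\qquad G_{U'}(1)=G_U(1).
\]
Lemma \ref{lem:degree} gives $(u-1)G_{\psi_w}=A\,(G_U(u)-G_U(1))$, and likewise for $w'$. Moreover,
\[
G_U(u)-G_U(1)=(u-1)\big(\chi_1(U)+\chi_2(U)\,u\big).
\]
It follows that
\[
L_{Z'}-L_Z=(u-1)(G_{U'}-G_U)=\Big(\frac A{A'}-1\Big)(u-1)^2\big(\chi_1(U)+\chi_2(U)\,u\big).
\]
By Bertini's theorem, $\chi_1(U)$ is the Euler characteristic of a smooth connected curve, so $\chi_1(U)\leq2$. Also $\chi_2(U)=\deg Z\geq1$. Hence the first and last factors are both $\leq0$ when $u\leq-2$.
\end{proof}

\section{Proof of the main results}

Throughout, $f,g\colon(\C^n,0)\to(\C,0)$ are reduced holomorphic germs.

\begin{theorem}\label{thm:main}
Let $n\leq5$, and let $\varphi\colon(V(f),0)\to(V(g),0)$ be a bi-Lipschitz homeomorphism. Assume that
\[
\dim\big(\Sing{M}\cap C(\Sing{V(f)},0)\big)\leq2
\]
for every irreducible component $M$ of $C(V(f),0)$. Then $m(V(f),0)=m(V(g),0)$, and the Milnor fibres of $f$ and $g$ at $0$ have the same Euler characteristic.
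\end{theorem}
\begin{proof}
By Corollary \ref{cor:five}(a) and Proposition \ref{prop:milnor}, it suffices to show that the multiplicities $m$ and $m'$ are equal. For $n\leq4$, this follows from Lemma \ref{lem:resc}(a) and Proposition \ref{prop:four}.

Let $n=5$, and suppose that $m\neq m'$. By Theorem \ref{thm:Sa}, the hypothesis also holds for $g$, so we may assume that $m<m'$. Let $\Psi$ be a tangent map. By Lemma \ref{lem:resc}(a), some component $M=V(P)$ of degree $d$ is mapped to a component $V(Q)$ of degree $e>d$. We have $d\geq2$ by Theorem \ref{thm:Sa}(b), and $\phi_Q\circ\Psi=\phi_P$ off the origin by Corollary \ref{cor:five}(b).

Write $\phi_P=\sum n_Z\one_Z$. The three-dimensional cones in this sum are the three-dimensional components of $\Sing M$. For each of them $n_Z=-\mu_Z$, where $\mu_Z>0$ is the Milnor number of the transversal plane curve. The other cones have dimension $\leq2$, so they are elementary. By Lemmas \ref{lem:conic} and \ref{lem:elem}, the polynomial $\Delta=L_{\phi_Q}-L_{\phi_P}$ satisfies
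\[
\Delta(u)-\Delta(1)=-\sum_{\dim Z=3}\mu_Z\big(L_{\Psi(Z)}(u)-L_Z(u)\big).
\]
By hypothesis, none of these $Z$ lies in $C(\Sing{V(f)},0)$. Since $1-e\leq-2$, Corollary \ref{cor:ineq} gives $\Delta(1-e)-\Delta(1)\leq0$. But $\chi(\PP V(P))=\chi(\PP V(Q))$ by Lemma \ref{lem:conic}. So Lemma \ref{lem:num}, with $n=5$ and $j=0$, says that this difference is positive, a contradiction.
\end{proof}

\begin{corollary}\label{cor:normal}
The multiplicity of a normal hypersurface germ in $\C^5$ is invariant under bi-Lipschitz homeomorphisms between hypersurface germs, ambient or not. In particular, Conjecture \ref{conj} holds for these germs. For isolated singularities in $\C^5$, the Milnor number is invariant too.
\end{corollary}
\begin{proof}
The singular locus of a normal fourfold has dimension $\leq2$, and so does the tangent cone of this locus. Hence Theorem \ref{thm:main} applies. For an isolated singularity in $\C^5$, the Milnor fibre has Euler characteristic $1+\mu$.
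\end{proof}

\begin{theorem}\label{thm:amb}
Conjecture \ref{conj} holds, for any $n$, if each irreducible component $M$ of $C(V(f),0)$ has a Whitney stratification with connected algebraic strata in which $\Sing{M}$ is a union of strata whose closures are elementary cones.
\end{theorem}
\begin{proof}
A tangent map of an ambient bi-Lipschitz homeomorphism is a bi-Lipschitz homeomorphism $\Psi$ of $\C^n$. By Lemma \ref{lem:resc}(a), it suffices to show that each component $M=V(P)$ has the same degree as $\Psi(M)=V(Q)$. By Theorem \ref{thm:Sa}(b), we may assume that both degrees are at least $2$.

An ambient homeomorphism between irreducible homogeneous hypersurfaces preserves the homotopy type of the Milnor fibre at every point. This is L\^e's theorem \cite{Le}, in the form of \cite[Theorem 2.4 and Lemma 2.5]{Sa26}. Thus $\phi_Q\circ\Psi=\phi_P$.

The function $\phi_P$ is constant on Whitney strata (see \cite[Section 2.4]{Sa26}). By the frontier condition, it is therefore a combination of characteristic functions of elementary cones. Lemmas \ref{lem:conic} and \ref{lem:elem} give $L_{\phi_Q}=L_{\phi_P}$ and $\chi(\PP V(P))=\chi(\PP V(Q))$. By Lemma \ref{lem:num} with $j=0$, the degrees are equal.
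\end{proof}

\begin{remark}\label{rem:left}
In Theorem \ref{thm:main}, one may also allow three-dimensional components of $\Sing M\cap C(\Sing{V(f)},0)$ which are elementary, because they contribute $0$ to the last sum in its proof. The case of Conjecture \ref{conj} in $\C^5$ that we leave open is therefore that of a non-elementary three-dimensional component $Z$ of this intersection. There $V(f)$ is no longer a smoothing of its tangent cone along $Z$, and the critical values \eqref{eq:crit} may all vanish identically. This happens when $f$ is homogeneous.
\end{remark}

\section{Examples}

In both examples the Milnor fibre $P^{-1}(1)$ has Euler characteristic $0$, and $\dim\Sing{V(P)}\geq3$. So neither \cite[Theorem 4.1]{Sa26} nor its extension \cite[Remark 4.3(a)]{Sa26} applies.

\begin{example}
On $\C^5$, with coordinates $(x_0,x_1,y_0,y_1,y_2)$, let
\[
P=y_0(x_0y_1-x_1y_0)^2+y_2(x_0y_2-x_1y_1)^2 .
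\]
As a quadratic form in $x$, it has coprime coefficients. Its discriminant is a constant multiple of $y_0y_2(y_1^2-y_0y_2)^2$, which is not a square. So $P$ is irreducible. The singular locus of $V(P)$ contains the three-dimensional cone over the cubic scroll
\[
\operatorname{rank}\begin{pmatrix}x_0&y_0&y_1\\x_1&y_1&y_2\end{pmatrix}\leq1,
\]
which is not elementary. The action $(x,y)\mapsto(s^3x,s^{-2}y)$ of $\C^*$ preserves $P^{-1}(1)$ and has no fixed point on it, so $\chi(P^{-1}(1))=0$.

Corollary \ref{cor:normal} applies to every normal germ whose initial form is a power of $P$. For instance, let $f=P+\ell^N$, with $\ell$ a generic linear form and $N>5$. Euler's identity shows that $\Sing{V(f)}=\Sing{V(P)}\cap V(\ell)$. So $V(f)$ is normal, with a two-dimensional singular locus, and every hypersurface germ bi-Lipschitz homeomorphic to it has multiplicity $5$.
\end{example}

\begin{example}
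Let $P=\sum_{i=1}^ky_ix_i^{d-1}$ on $\C^{2k}$, with $k,d\geq3$. It is irreducible, and $\Sing{V(P)}=\{x=0\}$ has dimension $k$. The torus $(\C^*)^k$, acting by $(x_i,y_i)\mapsto(s_ix_i,s_i^{1-d}y_i)$, preserves $P$ and has no fixed point on $P^{-1}(1)$. So again $\chi(P^{-1}(1))=0$.

The orbits in $\{x=0\}$, together with the regular part, form a Whitney stratification of $V(P)$. Indeed, the set where Whitney's conditions fail is invariant and nowhere dense in each orbit, hence empty. The closures of these orbits are coordinate subspaces. By Theorem \ref{thm:amb}, Conjecture \ref{conj} holds for every reduced germ whose tangent cone is $V(P)$.
\end{example}

\end{document}
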